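# WRONSKIANS AND THE K-STABILITY OF COMPLETE INTERSECTIONS IN ARBITRARY CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth Fano complete intersection of dimension $n$ and index $r$ over an algebraically closed field of any characteristic. We bound the leading Knudsen–Mumford weight of a divisorial valuation in terms of its log discrepancy, provided that the lines through some point of its center form a family of the expected dimension. As a first corollary, $X$ is K-stable when $r\le n/2$ and this holds at every point. As a second corollary, a general $X$ is K-stable in every characteristic when $2\le r\le n/2$, and for every $r\ge2$ when all degrees are at least $19$. The conjecture that every smooth Fano complete intersection is K-polystable is not settled here.

## 1. Introduction

Let $X\subset\mathbf P^{n+c}$ be a smooth complete intersection of dimension $n\ge 2$ and multidegree $(d_1,\dots,d_c)$, with all $d_i\ge2$, over an algebraically closed field $\Bbbk$. Put
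$$L=\mathcal O_X(1),\qquad \kappa=\sum_i(d_i-1),\qquad r=n+1-\kappa,\qquad h=\sum_i\Big(1+\frac12+\dots+\frac1{d_i-1}\Big).$$
Then $K_X^{-1}=L^r$, and we assume $r\ge1$.

Phong, Ross and Sturm [PRS] expressed the first two Knudsen–Mumford coefficients as Deligne pairings, and related the weight of the resulting CM line bundle to the slope of the K-energy. What one wants to know is the sign of this weight. Over $\mathbf C$, the work of Fujita [F] and Li [Li] reduces this question to the sign of $A(v)-rS(v)$ for divisorial valuations $v$. Here $A(v)$ is the log discrepancy, and $S(v)$ is the normalized leading term of the weight of $\det H^0(X,L^k)$; see §2. Set
$$\delta(X)=\inf_v\frac{A(v)}{rS(v)} .$$
We call $X$ *K-stable* if $\delta(X)>1$. Over $\mathbf C$ this agrees with the usual notion [BJ, LXZ] and implies that $X$ has a Kähler–Einstein metric [CDS, T]. In positive characteristic we take it as the definition.

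For a closed point $p\in X$, let $C_p\subset T_pX$ be the cone consisting of $0$ and the tangent vectors to lines of $X$ through $p$. It is cut out by $\kappa$ forms, whose degrees $j_1\le\dots\le j_\kappa$ are the integers $2,\dots,d_i$ for $1\le i\le c$. Thus $h=\sum_b 1/(j_b-1)$.

Let $0\le\ell\le r-1$. We say that $p$ is **$\ell$-regular** if
$$\dim(C_p\cap W)=r-1-\ell$$
for every linear subspace $W\subset T_pX$ of codimension $\ell$. In particular, $0$-regular means that the lines through $p$ form a family of the expected dimension $r-2$.

In §2 we attach to each divisorial valuation $v$ integers $\alpha_1\ge\dots\ge\alpha_n\ge0$ with sum $A(v)$. For a weighted blow-up they are the weights. Our main result is the following.

**Theorem 1.** *Let $v$ be a divisorial valuation whose center on $X$ contains an $\ell$-regular point. Then*
$$(n+1)\,S(v)\ \le\ A(v)+\sum_{b=1}^{\kappa}\frac{\alpha_{\ell+b}}{j_b-1}.\tag{1.1}$$
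*In particular,*
$$(n+1)\,S(v)\ \le\ \min\Big\{2,\ 1+\frac h{\ell+1}\Big\}\,A(v).\tag{1.2}$$

*Remark 1.* Equality holds in (1.1) for the blow-up of a regular point, where $A=n$ and $(n+1)S=n+h$.

*Remark 2.* The proof uses neither resolution of singularities, nor vanishing theorems, nor the minimal model program. This is why it works in every characteristic.

We give two applications. The first is a criterion that can be checked on a given variety.

**Corollary 1.** *Suppose $r\le n/2$. If $A(v)\le rS(v)$, then every point of the center of $v$ lies on a family of lines of dimension greater than $r-2$. If $X$ has no such point, then*
$$\delta(X)\ge\frac{n+1}{2r}>1,$$
*so that $X$ is K-stable, and is Kähler–Einstein when $\Bbbk=\mathbf C$.*

The second concerns general members.

**Corollary 2.** *Let $r\ge2$, and let $X$ belong to a suitable nonempty Zariski open set of complete intersections of multidegree $(d_1,\dots,d_c)$. The characteristic of $\Bbbk$ is arbitrary.*

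1. *If $r\le n/2$, then $\delta(X)\ge (n+1)/2r>1$.*
2. *If $r>n/2$ and $5h\le\kappa$, then*
$$1<\frac{n(n+1)}{r(n+5h)}\le\delta(X)\le\frac{n(n+1)}{r(n+h)}.$$

*The condition $5h\le\kappa$ holds whenever all $d_i\ge19$.*

In characteristic zero, Campo, DeVleming and Duarte Guerreiro [CDD] proved that the general Fano complete intersection of any multidegree is K-polystable; see also Hu [H]. Their argument goes through cyclic covers and the openness of K-stability. Results for all smooth members include:

- Zhuang [Z], for index one and $n\ge10c$;
- Abban–Zhuang [AZ1, AZ2], for hypersurfaces of small index;
- Liu–Xu [LX], for quartics and for hypersurfaces of degree $d\geq 5$ with $n\le2d$.

Xu and Zhuang [XZ] ask how much of the theory extends to positive characteristic. What Corollaries 1 and 2 add to these papers is an explicit open condition, explicit bounds for $\delta$, and validity in every characteristic, including those dividing the degrees.

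*Remark 3.* These results fall short of the conjecture, stated in [CDD], that every smooth Fano complete intersection of codimension at least two is K-stable. Theorem 1 says nothing about valuations centered entirely in the locus of points with too many lines. Corollary 2 omits index one, and it omits small degrees when $r>n/2$.

*Remark 4.* Several ingredients are borrowed.

- The hypertangent sections in §3 and the dimension count in §5 follow Pukhlikov [P].
- The simplex in Lemma 2 is closely related to Mayes's limiting shape [M] for generic initial ideals of powers of a complete intersection.
- Estimating a Wronskian at a place is the method of Stöhr–Voloch [SV] and of Wang's function field subspace theorem [W].

## 2. Review of valuations and Okounkov bodies

Write $R_k=H^0(X,L^k)$ and $N_k=\dim R_k$. Since $X$ is a complete intersection,
$$\sum_kN_kz^k=\frac{\prod_i(1-z^{d_i})}{(1-z)^{n+c+1}},\qquad N_k\sim\frac{d_1\cdots d_c}{n!}\,k^n.\tag{2.1}$$

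Let $v=\mathrm{ord}_E$, where $E$ is a prime divisor on a normal variety $Y$ with a birational morphism $\mu:Y\to X$. The center of $v$ is the closure of $\mu(E)$. Choose a basis $s_1,\dots,s_{N_k}$ of $R_k$ compatible with the filtration by $v$, and put
$$S(v)=\lim_{k\to\infty}\frac1{kN_k}\sum_b v(s_b).$$
The limit exists by [BC].

The variety $Y$ is smooth at a general point of $E$. There we choose étale coordinates $t,y_2,\dots,y_n$ with $E=\{t=0\}$. Let $u_1,\dots,u_n$ be étale coordinates on $X$ near the image point, and put
$$D_1=t\,\partial_t,\qquad D_b=\partial_{y_b}\ \ (b\ge2),\qquad M=(D_bu_a)_{a,b}.$$
By definition $A(v)=v(\det M)$. The Smith normal form over the discrete valuation ring $\mathcal O_{Y,E}$ gives
$$M=P\cdot\mathrm{diag}(t^{\alpha_1},\dots,t^{\alpha_n})\cdot Q,\qquad P,Q\in GL_n(\mathcal O_{Y,E}),\tag{2.2}$$
with $\alpha_1\ge\dots\ge\alpha_n\ge0$ and $\sum\alpha_a=A(v)$.

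We shall use the following equidistribution theorem for semigroups [B, §1]; see also [LM, §2].

**Proposition 1.** *Let $\Gamma\subset\mathbf N\times\mathbf N^n$ be a semigroup that generates $\mathbf Z^{n+1}$. Suppose that its slices satisfy $\Gamma_k\subset[0,Ck]^n$ for some constant $C$. Let $\Delta$ be the closed convex hull of $\bigcup_{k\geq1}\Gamma_k/k$. Then*
$$k^{-n}\sum_{\gamma\in\Gamma_k}\delta_{\gamma/k}$$
*converges weakly to Lebesgue measure on $\Delta$.*

Finally, the $\ell$-regular points form an open set. Indeed, the pairs $(p,W)$ for which $C_p\cap W$ has excess dimension form a closed subset of a Grassmann bundle over $X$. An $\ell$-regular point is also $0$-regular, because intersecting with $W$ lowers the dimension of a cone by at most $\ell$.

## 3. Initial forms at a regular point

Fix a $0$-regular point $p$, and take affine coordinates on $\mathbf P^{n+c}$ centered at $p$. Write the equations of $X$ as
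$$F_i=f_{i1}+\dots+f_{id_i},$$
with $f_{ij}$ homogeneous of degree $j$. Then $T=T_pX$ is the common kernel of the $f_{i1}$.

Let $g_1,\dots,g_\kappa$ be the restrictions to $T$ of the $f_{ij}$ with $j\ge2$, ordered so that $\deg g_b=j_b$. They cut out $C_p$, so they form a regular sequence in $\Bbbk[T]$. Let $I$ be the ideal they generate.

We view $R_k$ as the space of restrictions to $X$ of polynomials of degree at most $k$. A nonzero element has an initial form in $\mathrm{gr}\,\mathcal O_{X,p}=\Bbbk[T]$. Let $G_{k,m}$ be the space of initial forms of degree $m$, together with $0$. Then $\sum_m\dim G_{k,m}=N_k$.

**Lemma 1.** *We have $(I^q)_m\subset G_{m-q,\,m}$ for all $m\ge q\ge0$. Moreover $G_{k,m}=0$ for $m>2k$, and $\dim G_{k,m}$ is the same at all $0$-regular points.*

*Proof.* On $X$ we have
$$f_{i1}+\dots+f_{i,j-1}=-f_{ij}-\dots-f_{id_i}.$$
The left side has degree at most $j-1$, and the right side has initial form $-f_{ij}|_T$. Hence $g_b\in G_{j_b-1,\,j_b}$. Also $1\in G_{1,0}$, and every linear form on $T$ lies in $G_{1,1}$. Taking products gives the first assertion.

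Choose coordinates $x_1,\dots,x_n$ on $T$, and consider the ring
$$G=\bigoplus_{k,m}G_{k,m}\,w^k\subset\Bbbk[T][w].$$
Put $X_a=wx_a$ and $\mathcal A=\Bbbk[w,X_1,\dots,X_n]$. We have just seen that $G$ contains
$$G'=\mathcal A\big[g_1(X)/w,\dots,g_\kappa(X)/w\big].$$

Introduce variables $Y_b$ of degree $j_b-1\ge 1$. The homogeneous sequence
$$w,\quad wY_1-g_1(X),\quad\dots,\quad wY_\kappa-g_\kappa(X)$$
is regular in $\mathcal A[Y]$, because $w,g_1,\dots,g_\kappa$ is. It stays regular when $w$ is moved to the end. So $w$ is a nonzerodivisor on $\mathcal A[Y]/(wY_b-g_b)_b$. Inverting $w$ then identifies this quotient with $G'$.

Let $z$ record $k$ and let $y$ record $m$. The bigraded Hilbert series of $G'$ is therefore
$$\frac1{(1-z)(1-zy)^n}\prod_{b=1}^\kappa\frac{1-z^{j_b}y^{j_b}}{1-z^{j_b-1}y^{j_b}}.\tag{3.1}$$
At $y=1$ the product telescopes, and (3.1) becomes the series (2.1). Hence $G'=G$. The series (3.1) does not depend on $p$, and every generator of $G'$ satisfies $m\le2k$. ∎

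Order the monomials $x^\gamma$ first by degree. Within a given degree, put $\gamma<\gamma'$ if $\gamma$ is smaller at the last index where the two differ. This order is compatible with multiplication.

Let $\Gamma_k\subset\mathbf N^n$ be the set of exponents of the smallest monomials of nonzero elements of the spaces $G_{k,m}$. Then $|\Gamma_k|=N_k$, and the $\Gamma_k$ form a semigroup. By Gaussian elimination, taking the coefficients indexed by $\{\gamma\in\Gamma_k:|\gamma|=m\}$ maps $G_{k,m}$ isomorphically onto the corresponding coordinate space.

**Lemma 2.** *Suppose that for each $b\le\kappa$, the forms $g_1,\dots,g_b$ have no common zero other than $0$ on*
$$U_b=\{x_{b+1}=\dots=x_n=0\}.$$
*Then*
$$\lim_{k\to\infty}\frac1{kN_k}\sum_{\gamma\in\Gamma_k}\gamma=\frac{(\lambda_1,\dots,\lambda_n)}{n+1},\qquad
\lambda_b=\begin{cases}1+\dfrac1{j_b-1},&b\le\kappa,\\[2mm] 1,&b>\kappa.\end{cases}$$

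*Proof.* The set $\Gamma_1$ contains $0$ and the unit vectors $\epsilon_1,\dots,\epsilon_n$. Together with Lemma 1, this shows that Proposition 1 applies. By (2.1), the body $\Delta$ has volume $d_1\cdots d_c/n!$.

Fix $b\le\kappa$, and let $I_b\subset\Bbbk[U_b]$ be generated by the restrictions of $g_1,\dots,g_b$. By hypothesis, $I_b$ contains all forms of degree at least some constant $C$. Its generators have degree at most $j_b$. By induction on $q$, the ideal $I_b^q$ therefore contains all forms of degree at least $C+(q-1)j_b$.

Take $m=C+qj_b$. There is then an element of $(I^q)_m$ whose restriction to $U_b$ is $x_b^m$, and its smallest monomial is $x_b^m$. By Lemma 1, $m\epsilon_b\in\Gamma_{m-q}$. Letting $q\to\infty$ gives $\lambda_b\epsilon_b\in\Delta$.

Thus $\Delta$ contains the simplex with vertices $0,\lambda_1\epsilon_1,\dots,\lambda_n\epsilon_n$. This simplex has volume
$$\frac1{n!}\prod_b\frac{j_b}{j_b-1}=\frac{d_1\cdots d_c}{n!},$$
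so it equals $\Delta$. By Proposition 1, the limit in the lemma is its barycenter. ∎

## 4. The Wronskian inequality

In this section we prove Theorem 1 and Corollary 1.

Let $q$ be a general closed point of $E$, and put $p=\mu(q)$ and $B=\mathcal O_{Y,q}$. By openness, $p$ is $\ell$-regular. We may also assume that the matrices $P,Q$ in (2.2) lie in $GL_n(B)$. The columns of $P(q)$ form a basis $e_1,\dots,e_n$ of $T_pX$.

**Step 1: choice of basis.** Let $\Lambda$ be a constant lower unitriangular matrix. Replacing $P$ by $P\Lambda$ preserves the form of (2.2). Indeed, since $\alpha_1\ge\dots\ge\alpha_n$,
$$\mathrm{diag}(t^{-\alpha})\,\Lambda^{-1}\,\mathrm{diag}(t^{\alpha})\in GL_n(B),$$
and this factor can be absorbed into $Q$.

The replacement adds to each $e_a$ a combination of the $e_b$ with $b>a$. It preserves
$$W=\langle e_{\ell+1},\dots,e_n\rangle,$$
and for general $\Lambda$ it makes $\langle e_{\ell+1},\dots,e_{\ell+b}\rangle$ a general $b$-dimensional subspace of $W$.

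Since $p$ is $\ell$-regular, $g_1,\dots,g_\kappa$ restrict to a regular sequence on $W$. So we may assume that for each $b\le\kappa$, the forms $g_1,\dots,g_b$ have no nontrivial common zero on $\langle e_{\ell+1},\dots,e_{\ell+b}\rangle$.

Take the coordinates on $T_pX$ dual to the $e_a$, and list those dual to $e_{\ell+1},\dots,e_{\ell+\kappa}$ first. They satisfy the hypothesis of Lemma 2. Let $\Gamma_k$ be the resulting sets of exponents, re-indexed so that $\gamma_a$ corresponds to $e_a$. Lemma 2 gives
$$\lim_{k\to\infty}\frac1{kN_k}\sum_{\gamma\in\Gamma_k}\alpha\cdot\gamma=\frac1{n+1}\Big(A(v)+\sum_{b=1}^\kappa\frac{\alpha_{\ell+b}}{j_b-1}\Big).\tag{4.1}$$

To prove (1.1), it now suffices to show that for every $k$,
$$\sum_bv(s_b)\ \le\ \sum_{\gamma\in\Gamma_k}\alpha\cdot\gamma.\tag{4.2}$$

**Step 2: two Taylor expansions.** Let $K=\Bbbk(X)$, and regard sections as functions on the affine chart of §3. For $f\in K$, let $Jf$ be the image of $1\otimes f$ in the completion of $K\otimes_\Bbbk K$ along the diagonal.

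The two systems of étale coordinates identify this completion with $K[[\xi]]$ and with $K[[\eta]]$, where
$$Jf=f(u+\xi)=f\big(t(1+\eta_1),\,y_2+\eta_2,\dots,y_n+\eta_n\big).$$
The coefficients are Hasse derivatives, so these expressions make sense in every characteristic. We have $\xi=M\eta+O(\eta^2)$. Put $\zeta=P^{-1}\xi$ and $\eta'=Q\eta$. By (2.2),
$$\zeta_a=t^{\alpha_a}\eta'_a+O(\eta'^2).\tag{4.3}$$

We claim that
$$\text{every coefficient of }Jf\text{ in the variables }\eta'\text{ has valuation at least }v(f).\tag{4.4}$$
To see this, write $f=t^{v(f)}f_0$ with $f_0\in\mathcal O_{Y,E}$. Then
$$Jf=t^{v(f)}(1+\eta_1)^{v(f)}Jf_0,$$
and $Jf_0\in\mathcal O_{Y,E}[[\eta]]$ because the coordinates are étale. Since $Q$ is invertible over $\mathcal O_{Y,E}$, the claim follows.

Extend $J$ linearly to $R_k\otimes K$. For a basis $\sigma=(\sigma_b)$ of this space, define the Wronskian
$$\mathrm{Wr}(\sigma)=\det\big(\text{coefficient of }\eta'^\gamma\text{ in }J\sigma_b\big)_{b,\ \gamma\in\Gamma_k}.$$
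Applying (4.4) to each row gives
$$v\big(\mathrm{Wr}(s)\big)\ge\sum_bv(s_b).\tag{4.5}$$

**Step 3: computation of the Wronskian.** Let $U$ be a small neighborhood of $p$ consisting of $0$-regular points. Consider the jet maps
$$R_k\otimes\mathcal O_U\to\mathcal O_U[[\xi]]/(\xi)^m.$$
By Lemma 1, each of them has the same rank at all closed points of $U$. Since $U$ is reduced, their kernels $\mathcal F^m$ are subbundles. The fiber of $\mathcal F^m/\mathcal F^{m+1}$ at $p$ is $G_{k,m}$.

Choose a $B$-basis $\sigma$ of $R_k\otimes B$ compatible with the pullbacks of the $\mathcal F^m$. Group the rows of the matrix defining $\mathrm{Wr}(\sigma)$ by their order $m$, and the columns by $|\gamma|$. The matrix is then block triangular, and its diagonal blocks are square.

By (4.3), if $\sigma_b$ has order $m=|\gamma|$, then the coefficient of $\eta'^\gamma$ in $J\sigma_b$ is $t^{\alpha\cdot\gamma}$ times the coefficient of $\zeta^\gamma$.

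The coefficients of the $\zeta^\gamma$ lie in $B$. At $q$, each diagonal block formed from them is the matrix of the isomorphism described before Lemma 2. Its determinant is therefore a unit of $B$, and
$$v\big(\mathrm{Wr}(\sigma)\big)=\sum_{\gamma\in\Gamma_k}\alpha\cdot\gamma .$$

The bases $\sigma$ and $s$ differ by an element of $GL_{N_k}(B)$, so their Wronskians have the same valuation. Together with (4.5), this proves (4.2), and hence (1.1).

**Step 4: the inequality (1.2).** Since $j_b\ge2$, the sum in (1.1) is at most $\sum_a\alpha_a=A(v)$. It is also at most
$$h\,\alpha_{\ell+1}\le \frac{h\,A(v)}{\ell+1}.$$
This completes the proof of Theorem 1. ∎

For the blow-up of a regular point, all $\alpha_a$ equal $1$, and $\sum_b v(s_b)=\sum_{\gamma\in\Gamma_k}|\gamma|$. So (4.2) is an equality, which justifies Remark 1.

*Proof of Corollary 1.* Suppose that the center of $v$ contains a $0$-regular point. Then (1.2) gives
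$$\frac{A(v)}{rS(v)}\ge\frac{n+1}{2r}>1.$$
Both assertions follow. ∎

## 5. Lines on a general complete intersection

In this section we prove Corollary 2. We first bound the number of conditions that a subvariety imposes on forms.

**Lemma 3.** *Let $Z\subset\mathbf P^s$ be a nondegenerate irreducible variety of dimension at least $e\ge1$, over an algebraically closed field. For $j\ge2$, vanishing on $Z$ imposes at least*
$$\theta(s,e)=(e+1)\Big(s+1-\frac e2\Big)$$
*independent conditions on forms of degree $j$.*

*Proof.* Multiplication by a linear form reduces us to $j=2$. Since $\theta(s,e)$ is increasing in $e$ for $e\le s$, we may assume that $\dim Z=e$.

Take leading exponents at a smooth point of $Z$, as in §3. The linear forms give a set $\Sigma\subset\mathbf N^e$ with $s+1$ elements, which contains $0$ and the unit vectors. The quadratic forms give a set containing $\Sigma+\Sigma$.

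Freiman's lemma [TV, Lemma 5.13] states that a finite set $\Sigma\subset\mathbf R^e$ not contained in a hyperplane satisfies
$$|\Sigma+\Sigma|\ge(e+1)|\Sigma|-\frac{e(e+1)}2.$$
This is the required bound. ∎

Let $\mathcal V$ be the space of tuples $(g_1,\dots,g_\kappa)$ of forms of degrees $j_1,\dots,j_\kappa$ on $\Bbbk^n$. Let $\mathcal B_\ell\subset\mathcal V$ be the closed set of tuples that fail to be a regular sequence on some subspace of codimension $\ell$.

**Lemma 4.** *The set $\mathcal B_\ell$ has codimension greater than $n$ in each of the following cases:*

1. *$\ell=0$ and $r\ge2$;*
2. *$\ell=\lfloor n/5\rfloor$, $r>n/2$ and $n\ge35$.*

*Proof.* Put $w=n-\ell$ and $e=w-\kappa$. In both cases $e\ge1$.

Let $g$ be a geometric generic point of a component of $\mathcal B_\ell$. Its zero set in $\mathbf P^{n-1}$ contains an irreducible variety $Z$ of dimension at least $e$, whose linear span $\Pi$ has dimension $s$ with $e\le s\le w-1$.

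Put $Z_0=\Pi$. For $b\geq 1$, let $Z_b$ be an irreducible component of $Z_{b-1}\cap\{g_b=0\}$ that contains $Z$. At each step, either the dimension drops by one or $g_b$ vanishes on $Z_{b-1}$. There are at most $s-e$ drops. Hence there are at least
$$\kappa-s+e=w-s$$
steps of the second kind.

The variety $Z_{b-1}$ spans $\Pi$, has dimension at least $e$, and is defined over the algebraic closure of $\Bbbk(\Pi,g_1,\dots,g_{b-1})$. At a step of the second kind, Lemma 3 shows that the coefficients of $g_b$ satisfy at least $\theta(s,e)$ independent linear relations over that field.

The field $\Bbbk(\Pi)$ has transcendence degree at most $(s+1)(n-1-s)$. Adding up transcendence degrees, we find that the component has codimension at least
$$\Theta=(w-s)\,\theta(s,e)-(s+1)(n-1-s).$$

In case 1, we have $w=n$ and $\theta(s,e)\ge2s+1$. Therefore
$$\Theta\ge s(n+1-s)+1\ge n+1.$$

In case 2, we have $\kappa\le(n+1)/2$ and $w\ge0.8n$, so $e+1\ge0.3n$. Put $\sigma=s+1$ and $u=w-s\geq1$. Then $\sigma\ge e+1\ge 0.3n$, and
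$$\Theta=u\,\theta-\sigma(\ell+u-1),\qquad \theta\ge0.3n\,(\sigma-0.15n)\ge0.15\,n\sigma .$$

- If $u=1$, then $\sigma=w\ge0.8n$, and
$$\Theta\ge0.1\,n\sigma-0.045\,n^2\ge0.035\,n^2>n.$$
- If $u=2$, then $\sigma\ge0.8n-1$, and
$$\Theta\ge\sigma(0.1n-1)\ge2.5\,(0.8n-1)>n.$$
- If $u\ge3$, then
$$\Theta\ge\sigma(0.15nu-0.2n-u+1)\ge0.3n\,(0.25n-2)>n.$$

This proves the lemma. ∎

*Proof of Corollary 2.* Let $\mathcal P$ be the space of equations $F=(F_1,\dots,F_c)$. By Bertini's theorem, a general $F$ defines a smooth variety of dimension $n$.

Consider the pairs $(p,F)$ such that $F(p)=0$ and the $dF_i(p)$ are independent. They form an irreducible variety of dimension $\dim\mathcal P+n$. If we fix $p$ and the linear parts $f_{i1}$, then the map from the remaining coefficients of $F$ to $(g_1,\dots,g_\kappa)\in\mathcal V$ is linear and surjective.

In either case of Lemma 4, the pairs for which $p$ is not $\ell$-regular thus have codimension greater than $n$. They cannot dominate $\mathcal P$. So every point of a general $X$ is $\ell$-regular.

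Part 1 now follows from Corollary 1.

For part 2, write $H_j=1+\frac12+\dots+\frac1j$. The ratio $j/H_j$ is increasing, and $5H_j\le j$ holds exactly when $j\ge18$. This proves the last assertion of the corollary.

It also shows that $5h\le\kappa$ forces some $d_i$ to be at least $19$. Then $\kappa\ge18$, and $r>n/2$ gives $n\ge2\kappa-1\ge35$. We may therefore take $\ell=\lfloor n/5\rfloor$.

Since $\ell+1>n/5$, the inequality (1.2) yields
$$\delta(X)\ge\frac{n(n+1)}{r(n+5h)} .$$
The right side exceeds $1$, because
$$r(n+5h)\le(n+1-\kappa)(n+\kappa)=n(n+1)-\kappa(\kappa-1).$$
The upper bound for $\delta(X)$ follows from Remark 1. ∎

## References

[AZ1] H. Abban and Z. Zhuang, *K-stability of Fano varieties via admissible flags*, Forum Math. Pi 10 (2022).

[AZ2] H. Abban and Z. Zhuang, *Seshadri constants and K-stability of Fano manifolds*, Duke Math. J. 172 (2023).

[B] S. Boucksom, *Corps d'Okounkov*, Séminaire Bourbaki, Astérisque 361 (2014).

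[BC] S. Boucksom and H. Chen, *Okounkov bodies of filtered linear series*, Compos. Math. 147 (2011).

[BJ] H. Blum and M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).

[CDD] L. Campo, K. DeVleming and T. Duarte Guerreiro, *K-stability of complete intersections*, arXiv:2608.09293.

[CDS] X. Chen, S. Donaldson and S. Sun, *Kähler–Einstein metrics on Fano manifolds I–III*, J. Amer. Math. Soc. 28 (2015).

[F] K. Fujita, *A valuative criterion for uniform K-stability of Q-Fano varieties*, J. Reine Angew. Math. 751 (2019).

[H] Y. Hu, *K-stability of a class of smooth Fano complete intersections*, arXiv:2610.03311.

[Li] C. Li, *K-semistability is equivariant volume minimization*, Duke Math. J. 166 (2017).

[LM] R. Lazarsfeld and M. Mustaţă, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[LX] K. Liu and H. Xu, *Kähler–Einstein metrics on quartic hypersurfaces*, arXiv:2611.38927.

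[LXZ] Y. Liu, C. Xu and Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022).

[M] S. Mayes, *The limiting shape of the generic initial system of a complete intersection*, Comm. Algebra 42 (2014).

[P] A. V. Pukhlikov, *Birationally rigid Fano complete intersections*, J. Reine Angew. Math. 541 (2001).

[PRS] D. H. Phong, J. Ross and J. Sturm, *Deligne pairings and the Knudsen–Mumford expansion*, J. Differential Geom. 78 (2008).

[SV] K.-O. Stöhr and J. F. Voloch, *Weierstrass points and curves over finite fields*, Proc. London Math. Soc. 52 (1986).

[T] G. Tian, *K-stability and Kähler–Einstein metrics*, Comm. Pure Appl. Math. 68 (2015).

[TV] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.

[W] J. T.-Y. Wang, *An effective Schmidt's subspace theorem over function fields*, Math. Z. 246 (2004).

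[XZ] C. Xu and Z. Zhuang, *Open problems in K-stability of Fano varieties*, arXiv:2601.15576.

[Z] Z. Zhuang, *Birational superrigidity and K-stability of Fano complete intersections of index one*, Duke Math. J. 169 (2020).
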